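\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\P{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of restriction for the discrete paraboloid]{A short proof of the restriction theorem for the discrete paraboloid in lower dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the sharp $L^2\to L^3$ extension estimate for the paraboloid in dimension four, stated by Rudnev and Shkredov for prime fields. It uses no incidence theorem and works over every finite field of odd order. In dimension three, when $-1$ is not a square, the same argument gives an $L^2\to L^{\frac{10}{3}}$ estimate, which contains their exponent $\frac{32}{9}$.
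\end{abstract}

\maketitle

\section{Introduction}

Let $F=\F_q$ be a finite field of odd order, let $d=n+1\geq 3$, and write $Q(\xi)=\xi\cdot\xi$ for $\xi\in F^n$. The paraboloid is the graph
$$
\P=\{(\xi,Q(\xi)):\ \xi\in F^n\}\subset F^d .
$$
The $L^2$ extension problem of Mockenhaupt and Tao \cite{MoT} asks for which $r$ the inverse Fourier transform maps $L^2(\P)$ to $L^r(F^d)$ with norm bounded independently of $q$. The smaller $r$ is, the stronger the statement.

An obstruction comes from the \emph{isotropic} vectors, which form the cone
$$
Z=\{a\in F^n:\ Q(a)=0\}.
$$
For $d=4$ this cone contains a line, and testing on that line shows that $r\geq3$ is necessary. The main theorem of Rudnev and Shkredov \cite[Theorem 1]{RS} states that $r=3$ is attained when $q$ is prime. For arbitrary odd $q$, Iosevich, Koh and Lewko \cite{IKL} obtained $r=\frac{28}{9}$.

For $d=3$ and $q\equiv3\pmod 4$ one has $Z=\{0\}$, and the conjectured exponent is again $3$. The range $r>\frac{18}{5}$ of \cite{MoT} was improved several times for prime $q$, in particular to $r\geq\frac{32}{9}$ in \cite[Theorem 2]{RS}. Lewko \cite{LewST} recently reached $r>\frac{10}{3}$ for prime $q$ by proving a Szemer\'edi--Trotter theorem in positive characteristic; see also Miao and Xie \cite{MX}. Without primality, his bilinear method \cite{LewB} gives $r>\frac{32}{9}$.

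The argument of \cite{RS} in dimension four reduces the problem to the additive energy of horizontal slices. It counts several kinds of rectangles by means of Rudnev's point-plane theorem \cite{Rud}, which rests on algebraic geometry, and then sums over dyadic level sets in four ranges. Lewko \cite[Section 1]{LewST} has reported that the energy estimate \cite[Lemma 4]{RS} is incorrect; an example appears in our final remark. Nothing from \cite{RS} is used below.

We dispense with all of these steps. We write a weighted $L^2$ norm of the extension as the quadratic form of a Hermitian matrix $T$, and estimate $\tr T^4$. Once isotropic frequencies have been removed from the weight, the main part of this trace is a sum of bilinear forms, each given by the Fourier matrix of a plane. The only geometry needed is that a line not contained in a quadric meets it at most twice. Taking the weight to be a power of the extension itself then gives the endpoint estimates directly.

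Several ingredients have precedents. Trace-norm bounds for the Euclidean analogue of $T$ are due to Frank, Lewin, Lieb and Seiringer \cite{FLLS} and to Frank and Sabin \cite{FS}. Removing repeated indices from a trace by inclusion-exclusion is a standard device; see Pisier \cite{Pis}. Our expansion of the trace is the usual calculus of finite Weyl operators, written out by hand. Isotropic differences are treated separately in \cite{IKL}, and equal slices are separated from distinct ones in \cite{LewB}. The closest scheme we know is that of Pham and Xue \cite[Section 3]{PX}, who prove the sharp estimate for spheres in even dimensions. They also freeze a translation parameter in a quartic form and bound the resulting matrices uniformly. Their quartic form is a different one, and their matrix bound relies on Drinfeld's theorem.

We keep the normalisations of \cite{RS}. Fix a non-trivial additive character $e$ of $F$, and identify functions on $\P$ with functions on $F^n$. For $(x,t)\in F^n\times F$ put
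$$
(fd\sigma)^\lor(x,t)=q^{-n}\sum_{\xi\in F^n}f(\xi)\,e\bigl(x\cdot\xi+tQ(\xi)\bigr),
\qquad
\|f\|_{L^2(\P,d\sigma)}=q^{-\frac n2}\|f\|_2 .
$$
The norms $\|\cdot\|_r$ and $\|\cdot\|_{L^r(F^d)}$ refer to counting measure, so they decrease as $r$ increases.

We prove the following two theorems.

\begin{theorem}\label{t:four}
Let $q$ be any odd prime power. Every complex function $f$ on $\P\subset\F_q^4$ satisfies
$$
\|(fd\sigma)^\lor\|_{L^3(\F_q^4)}\leq 2\,\|f\|_{L^2(\P,d\sigma)} .
$$
\end{theorem}

\begin{theorem}\label{t:three}
Let $q\equiv3\pmod4$ be a prime power. Every complex function $f$ on $\P\subset\F_q^3$ satisfies
$$
\|(fd\sigma)^\lor\|_{L^{\frac{10}{3}}(\F_q^3)}\leq 2\,\|f\|_{L^2(\P,d\sigma)} .
$$
\end{theorem}

Since $\frac{10}{3}<\frac{32}{9}$, these contain both theorems of \cite{RS}. To our knowledge both are new for non-prime $q$, and the endpoint in Theorem \ref{t:three} is new for prime $q$ as well.

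\section{Preliminaries}

For $t\in F$ let $U_t$ be the unitary matrix
$$
U_t(x,\xi)=q^{-\frac n2}e\bigl(x\cdot\xi+tQ(\xi)\bigr),\qquad x,\xi\in F^n .
$$
Throughout, we normalise $\|f\|_2=1$ and set $u(x,t)=(U_tf)(x)$. The two theorems then say that $\|u\|_r\leq2$, with $r=3$ and $r=\frac{10}{3}$ respectively. Unitarity gives
\begin{equation}\label{e:mass}
\sum_x|u(x,t)|^2=1\ \text{ for each }t,\qquad \|u\|_2^2=q,\qquad \|u\|_\infty\leq1 .
\end{equation}

Let $w$ be a real function on $F^n\times F$, with slices $w_t=w(\cdot,t)$. Expand each slice as
\begin{equation}\label{e:coef}
w(x,t)=\sum_{a\in F^n}c(a,t)\,e(-a\cdot x),
\qquad\text{so that}\qquad
\sum_a|c(a,t)|^2=q^{-n}\|w_t\|_2^2 .
\end{equation}
Write $w=w^0+w^1$, where $w^0$ collects the terms with $a\in Z$ and $w^1$ the others. Both parts are real, because $Z=-Z$. The maps $w\mapsto w^0$ and $w\mapsto w^1$ are orthogonal projections.

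Regarding $w_t$ as a diagonal matrix, define the Hermitian matrices
$$
T_t=U_t^*w_tU_t,\qquad T=\sum_{t\in F}T_t .
$$
Their entries are given by
\begin{equation}\label{e:entries}
T_t(\xi,\eta)=c(\eta-\xi,t)\,e\bigl(t(Q(\eta)-Q(\xi))\bigr).
\end{equation}
Every eigenvalue of $T$ is at most $(\tr T^4)^{\frac14}$, so
\begin{equation}\label{e:form}
\sum_{x,t}w|u|^2=\langle Tf,f\rangle\leq(\tr T^4)^{\frac14}.
\end{equation}
The main part of this trace is
$$
S=\sum_{t_1\neq t_3,\ t_2\neq t_4}\tr(T_{t_1}T_{t_2}T_{t_3}T_{t_4}).
$$
The following lemma disposes of the rest.

\begin{lemma}\label{l:repeat}
For every real $w$,
$$
\tr T^4\leq 2|S|+6\|w\|_4^4+6q^{-n}\|w\|_2^4 .
$$
\end{lemma}

\begin{proof}
By inclusion-exclusion and cyclicity of the trace,
$$
\tr T^4=S+2\sum_t\tr(T_tTT_tT)-\sum_{s,t}\tr(T_sT_tT_sT_t).
$$
For Hermitian $A,B$, the Cauchy--Schwarz inequality for the trace inner product gives $|\tr(ABAB)|\leq\tr(A^2B^2)$ and $2\tr(AB)\leq 2\tr A^2+\frac12\tr B^2$. Hence, with $X=\sum_tT_t^2$,
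$$
\tr T^4\leq|S|+2\tr(XT^2)+\tr X^2\leq|S|+\tfrac12\tr T^4+3\tr X^2 .
$$
It remains to bound $\tr X^2=\sum_{s,t}\tr(T_s^2T_t^2)$. Since $T_t^2=U_t^*w_t^2U_t$, the terms with $s=t$ sum to $\|w\|_4^4$. For $s\neq t$, each entry of $U_sU_t^*$ is $q^{-n}$ times a quadratic Gauss sum of modulus $q^{\frac n2}$, and so
$$
\tr(T_s^2T_t^2)=\sum_{x,x'}w_s(x)^2\,w_t(x')^2\,|(U_sU_t^*)(x,x')|^2=q^{-n}\|w_s\|_2^2\|w_t\|_2^2 .
$$
Thus $\tr X^2\leq\|w\|_4^4+q^{-n}\|w\|_2^4$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:four}}

The key estimate holds in every dimension.

\begin{lemma}\label{l:key}
If $w$ is real and $w^0=0$, then $|S|\leq 2q^{1-n}\|w\|_2^4$.
\end{lemma}

We postpone its proof to Section \ref{s:key}.

\begin{corollary}\label{c:weighted}
For every real $w$,
$$
\sum_{x,t}w^1|u|^2\leq 6^{\frac14}\Bigl(q^{1-n}\|w\|_2^4+\|w^1\|_4^4\Bigr)^{\frac14}.
$$
\end{corollary}

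\begin{proof}
Apply \eqref{e:form} and Lemmas \ref{l:repeat} and \ref{l:key} to the weight $w^1$. Then use $4+\frac6q\leq6$ and $\|w^1\|_2\leq\|w\|_2$.
\end{proof}

The isotropic frequencies are handled by a direct count.

\begin{lemma}\label{l:iso}
Let $d=4$ and $\rho=|u|^2$. Then $\|\rho^0\|_2^2\leq\frac2q$.
\end{lemma}

\begin{proof}
For $a\in Z$ we have $Q(\xi+a)-Q(\xi)=2a\cdot\xi$. The coefficient of $\rho$ at $(a,t)$ in the expansion \eqref{e:coef} is therefore
$$
q^{-3}\sum_\xi f(\xi)\overline{f(\xi+a)}\,e(-2t\,a\cdot\xi).
$$
Applying Plancherel and summing over $t$, we get
$$
\|\rho^0\|_2^2=q^{-2}\sum_{a\in Z}\ \sum_{h:\ a\cdot h=0}\ \sum_\xi f(\xi)\,\overline{f(\xi+a)}\;\overline{f(\xi+h)}\,f(\xi+a+h).
$$
Let $\kappa(h)=\sum_\xi|f(\xi)|^2|f(\xi+h)|^2$, so that $\sum_h\kappa(h)=1$. By Cauchy--Schwarz the innermost sum has modulus at most $\kappa(h)$. For $h=0$ it equals $\kappa(a)$, so these terms total at most $1$.

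For $h\neq0$, the form $Q$ does not vanish identically on the plane $h^\perp$, since otherwise this plane would lie in its own one-dimensional orthogonal complement. So $Z\cap h^\perp$ lies in two lines through the origin and has at most $2q-1$ points. The triple sum is thus at most $1+(2q-1)=2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
Take $n=3$, $w=|u|$ and $N=\|u\|_3$, so that
$$
N^3=\sum_{x,t}w^0|u|^2+\sum_{x,t}w^1|u|^2 .
$$
By \eqref{e:mass} we have $\|w_t\|_2=1$ and $\|w\|_2^2=q$. The first sum equals $\sum w\rho^0$, which is at most $\sqrt2$ by Cauchy--Schwarz and Lemma \ref{l:iso}.

For the second sum we need a bound for $\|w^1\|_4$. Two coordinates of a point of $Z$ leave at most two choices for the third, so $|Z|\leq2q^2$. By \eqref{e:coef} and Cauchy--Schwarz, $|w^0|^2\leq|Z|q^{-3}\leq\frac2q$ pointwise. Hence $\|w^0\|_4^4\leq\frac2q\|w\|_2^2=2$, and
$$
\|w^1\|_4\leq\|w\|_4+\|w^0\|_4\leq N+2^{\frac14}.
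$$
As $q^{-2}\|w\|_2^4=1$, Corollary \ref{c:weighted} now gives
$$
N^3\leq\sqrt2+6^{\frac14}\bigl(1+N+2^{\frac14}\bigr)<4.85+1.57N .
$$
This fails for every $N\geq2$.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}\label{s:key}

We first expand the trace. By \eqref{e:entries}, $\tr(T_{t_1}T_{t_2}T_{t_3}T_{t_4})$ is a sum over closed paths $\xi_0,\xi_1,\xi_2,\xi_3,\xi_4=\xi_0$ in $F^n$. A path with steps $a_i=\xi_i-\xi_{i-1}$ contributes $\prod_ic(a_i,t_i)$ times the character $e$ evaluated at
$$
\sum_it_i\,a_i\cdot(\xi_{i-1}+\xi_i)=2\xi_0\cdot\sum_it_ia_i+\phi,
\qquad
\phi=\sum_{i<j}(t_j-t_i)\,a_i\cdot a_j .
$$
Here we used $\xi_{i-1}=\xi_0+\sum_{j<i}a_j$ and $\xi_i=\xi_0-\sum_{j>i}a_j$. Summation over $\xi_0$ forces $\sum_it_ia_i=0$. Writing $v_i=(a_i,t_ia_i)\in F^{2n}$, we obtain
\begin{equation}\label{e:trace}
\tr(T_{t_1}T_{t_2}T_{t_3}T_{t_4})=q^n\sum_{\substack{a_1,\dots,a_4\\ v_1+v_2+v_3+v_4=0}}e(\phi)\prod_{i=1}^4c(a_i,t_i).
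\end{equation}
In terms of the alternating form $[(y,z),(y',z')]=y\cdot z'-z\cdot y'$ on $F^{2n}$,
\begin{equation}\label{e:phase}
\phi=\sum_{i<j}[v_i,v_j]=\tfrac12[v_1-v_3,\,v_2-v_4].
\end{equation}
Indeed, on substituting $v_4=-v_1-v_2-v_3$, both expressions become $[v_1,v_2]+[v_1,v_3]+[v_2,v_3]$.

Next we group the terms of $S$ according to the value of
$$
m=(y,z)=v_1+v_3=-(v_2+v_4).
$$
Once $m$ is fixed, the pair $t_1\neq t_3$ determines
\begin{equation}\label{e:solve}
a_1=\frac{z-t_3y}{t_1-t_3},\qquad a_3=\frac{t_1y-z}{t_1-t_3}.
\end{equation}
We encode this pair by the point
$$
\pi=(\pi_0,\pi_1,\pi_2)=\frac{(1,\ t_1+t_3,\ t_1t_3)}{t_1-t_3}\in F^3 .
$$
The encoding is injective, since $\pi$ determines $t_1-t_3$ and $t_1+t_3$. Its image lies on the quadric $\Delta=1$, where $\Delta(\pi)=\pi_1^2-4\pi_0\pi_2$. Put
$$
\alpha_m(\pi)=c(a_1,t_1)\,c(a_3,t_3),
$$
and let $\alpha_m$ vanish at all other points of $F^3$. The pair $(m,\pi)$ determines, and is determined by, $(a_1,t_1,a_3,t_3)$. So \eqref{e:coef} gives
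\begin{equation}\label{e:alpha}
\sum_m\|\alpha_m\|_2^2\leq\Bigl(\sum_{a,t}|c(a,t)|^2\Bigr)^2=q^{-2n}\|w\|_2^4 .
\end{equation}
Encode $(t_2,t_4)$ by $\pi'$ in the same way; then $c(a_2,t_2)c(a_4,t_4)=\alpha_{-m}(\pi')$. From \eqref{e:solve} and its analogue for $-m$,
$$
v_1-v_3=(2\pi_0z-\pi_1y,\ \pi_1z-2\pi_2y),\qquad
v_4-v_2=(2\pi'_0z-\pi'_1y,\ \pi'_1z-2\pi'_2y).
$$
Substituting into \eqref{e:phase} yields
$$
\begin{aligned}
-\phi&=Q(y)(\pi_1\pi_2'-\pi_2\pi_1')+2(y\cdot z)(\pi_2\pi_0'-\pi_0\pi_2')+Q(z)(\pi_0\pi_1'-\pi_1\pi_0')\\
&=\det(b,\pi,\pi'),
\end{aligned}
$$
where $b=(Q(y),\,2y\cdot z,\,Q(z))$ is the same vector for $m$ and $-m$. By \eqref{e:trace}, therefore,
\begin{equation}\label{e:S}
S=q^n\sum_{m\in F^{2n}}B_m,\qquad
B_m=\sum_{\pi,\pi'\in F^3}\alpha_m(\pi)\,\alpha_{-m}(\pi')\,e\bigl(-\det(b,\pi,\pi')\bigr).
\end{equation}

We claim that
\begin{equation}\label{e:B}
|B_m|\leq2q\,\|\alpha_m\|_2\|\alpha_{-m}\|_2 .
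\end{equation}
We may assume that neither $\alpha_m$ nor $\alpha_{-m}$ is identically zero. Let $\alpha_m(\pi)\neq0$. The hypothesis $w^0=0$ then gives $Q(a_1)Q(a_3)\neq0$. Since $y=a_1+a_3$ and $z=t_1a_1+t_3a_3$, we have
$$
\begin{aligned}
2\pi_1b_1-4\pi_0b_2-4\pi_2b_0&=\frac{4\,(z-t_3y)\cdot(t_1y-z)}{t_1-t_3}=4(t_1-t_3)\,a_1\cdot a_3,\\
\Delta(b)=4\bigl((y\cdot z)^2-Q(y)Q(z)\bigr)&=4(t_1-t_3)^2\bigl((a_1\cdot a_3)^2-Q(a_1)Q(a_3)\bigr).
\end{aligned}
$$
These are the coefficients of $\lambda$ and $\lambda^2$ in the polynomial $\Delta(\pi+\lambda b)$. If the first vanishes, then $a_1\cdot a_3=0$, and the second does not vanish. Thus $b\neq0$, and $\Delta(\pi+\lambda b)=1$ has at most two solutions $\lambda$. Consequently every line parallel to $b$ contains at most two points of the support of $\alpha_m$. The same holds for $\alpha_{-m}$.

Now $\det(b,\pi,\pi')$ depends only on the classes of $\pi$ and $\pi'$ in the plane $F^3/Fb$, and it is a non-degenerate bilinear form on that plane. By orthogonality of characters, the $q^2\times q^2$ matrix $e(-\det(b,\cdot,\cdot))$ is $q$ times a unitary matrix. Summing $\alpha_m$ or $\alpha_{-m}$ along the lines parallel to $b$ increases its $\ell^2$ norm by a factor of at most $\sqrt2$. This proves \eqref{e:B}.

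Finally, \eqref{e:S}, \eqref{e:B}, Cauchy--Schwarz in $m$ and \eqref{e:alpha} give
$$
|S|\leq2q^{n+1}\sum_m\|\alpha_m\|_2^2\leq2q^{1-n}\|w\|_2^4 ,
$$
which is Lemma \ref{l:key}. \qed

\section{Proof of Theorem \ref{t:three}}

Here $n=2$ and $Z=\{0\}$, so $w^0$ is the mean of $w$ on each slice. Take
$$
w=|u|^{\frac43},\qquad Y=\sum_{x,t}|u|^{\frac{10}{3}}=\sum_{x,t}w|u|^2 .
$$
Jensen's inequality and \eqref{e:mass} give $w^0\leq q^{-\frac43}$, whence $\sum w^0|u|^2\leq1$. By Cauchy--Schwarz,
$$
\|w\|_2^4=\Bigl(\sum_{x,t}|u|\cdot|u|^{\frac53}\Bigr)^2\leq qY .
$$
Averaging does not increase the $\ell^4$ norm, and $|u|\leq1$, so
$$
\|w^1\|_4^4\leq16\|w\|_4^4=16\sum_{x,t}|u|^{\frac{16}{3}}\leq16Y .
$$
Corollary \ref{c:weighted} now gives $Y\leq1+(102\,Y)^{\frac14}$. This forces $Y<6<2^{\frac{10}{3}}$, and Theorem \ref{t:three} follows. \qed

\subsection*{Final remark}
The isotropic frequencies have to be removed before the trace is taken. Let $d=4$, let $a\neq0$ be isotropic, and let $w$ be the indicator of $a^\perp\times F$. The plane $a^\perp$ is a union of $q$ lines parallel to $a$, and $Q$ is constant on each of them. The indicator of each line is an eigenvector of $T$ with eigenvalue $q$. So $\tr T^4\geq q^5$, whereas $q^{-2}\|w\|_2^4+\|w\|_4^4\leq2q^4$.

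The same lines give the example promised in the introduction. Lifting $k$ of them to $\P$ produces a set $A$ with $|A|=kq$ and additive energy at least $k^2q^3$. For $k$ near $q^{\frac12}$ this is at least of order $q^4$. The bound $|A|^3/q+|A|^{\frac52}+q^2|A|$ in \cite[Lemma 4]{RS}, in the March 2018 version, is then of order $q^{\frac{15}{4}}$.

For $d=3$ we do not reach the conjectured exponent $3$. If $w$ is the indicator of a set of about $q^{\frac52}$ points, Corollary \ref{c:weighted} is no better than the trivial bound $\sum w|u|^2\leq q$. Any exponent below $\frac{10}{3}$ would require a power saving for such sets.

\end{document}
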